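\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{mathabx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\Dd}{\widecheck{\mathcal{D}}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\om}{\omega}
\newcommand{\omg}{\widehat{\omega}}
\newcommand{\z}{\zeta}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Small Hankel operators: an elementary proof]{An elementary proof of the
boundedness criterion for small Hankel operators on weighted Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short and self-contained proof is given for the theorem of Pel\'aez and
R\"atty\"a which describes the measurable symbols inducing a bounded small
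Hankel operator from $A^p_\om$ to $\overline{A^p_\om}$, where $1<p<\infty$ and
$\om$ is a two-sided doubling radial weight. Both implications are read off from
one identity that writes the Bergman kernel as a superposition of the functions
$\z^k(1-w\z)^{-2}$. No factorization theorem, duality theorem or previously
known kernel estimate is used.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\D$ be the unit disc, $dA$ the area measure normalized by $A(\D)=1$, and
$H^\infty$ the space of bounded analytic functions on $\D$. By a radial weight
we mean a non-negative $\om\in L^1([0,1))$, extended to $\D$ by
$\om(z)=\om(|z|)$, whose tail $\omg(z)=\int_{|z|}^1\om(s)\,ds$ never vanishes
on $\D$. We write $L^p_\om=L^p(\D,\om\,dA)$, and the Bergman space $A^p_\om$ is
the subspace of its analytic functions. In terms of the moments
$\om_x=\int_0^1r^x\om(r)\,dr$, the reproducing kernels of $A^2_\om$ are
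\begin{equation}\label{eq:kernel}
B^\om_z(\z)=\sum_{k=0}^\infty\frac{(\overline{z}\z)^k}{2\om_{2k+1}},
\quad z,\z\in\D.
\end{equation}
Since $\om_x\ge r^x\omg(r)$ for every $r<1$, the series converges uniformly in
$\z\in\overline{\D}$ for each $z\in\D$. A symbol $f\in L^1_\om$ gives rise to
the small Hankel operator
$$
h^\om_f(g)(z)=\int_\D f(\z)g(\z)B^\om_z(\z)\om(\z)\,dA(\z),
\quad z\in\D,\quad g\in H^\infty,
$$
whose values are conjugate analytic functions. As in \cite{PR2024}, the operator
$h^\om_f:A^p_\om\to\overline{A^p_\om}$ is called bounded if
$\|h^\om_f(g)\|_{L^p_\om}\le C\|g\|_{A^p_\om}$ for all $g\in H^\infty$. It then
extends to $A^p_\om$ by density.

The weights considered here are those in $\DDD=\DD\cap\Dd$. The classes $\DD$
and $\Dd$ are defined, respectively, by the requirements that
$$
\omg(r)\le C_1\,\omg\left(\frac{1+r}{2}\right)
\qquad\text{and}\qquad
\omg(r)\ge C_2\,\omg\left(1-\frac{1-r}{K}\right)
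$$
for some constants $C_1,C_2,K>1$ and all $r$ close to $1$. For such weights,
Pel\'aez and R\"atty\"a \cite{PR2024} characterized the bounded small Hankel
operators by means of the transform
$$
V_{\om,\nu}(f)(z)=\nu(z)\int_\D f(\z)\overline{B^{\om\nu}_z(\z)}\om(\z)\,dA(\z),
\quad z\in\D.
$$
The aim of this note is to give an elementary proof of their theorem, in the
following form.

\begin{theorem}\label{th:main}
Let $1<p<\infty$, $\om\in\DDD$ and $f\in L^1_\om$, and let $\nu(z)=(1-|z|)^n$
with $0<n<\infty$. Then $h^\om_{\overline f}:A^p_\om\to\overline{A^p_\om}$ is
bounded if and only if $V_{\om,\nu}(f)\in L^\infty$. Moreover,
$$
\|h^\om_{\overline f}\|_{A^p_\om\to\overline{A^p_\om}}
\asymp\|V_{\om,\nu}(f)\|_{L^\infty},
$$
with constants depending only on $\om$, $p$ and $n$.
\end{theorem}

In \cite[Theorem~1]{PR2024} it is assumed that
$f(z)\log\frac{e}{1-|z|}$ belongs to $L^1_\om$, and the conclusion is obtained
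for the integers $n\ge n_0(\om)$. Theorem~\ref{th:main} contains that statement,
with $n_0=1$ for every weight.

The case of standard weights and $p=2$ goes back to Zhu \cite{Zhu}, and analytic
symbols were treated for $\om\in\DDD$ in \cite{DRWW}. The argument in
\cite{PR2024} tests the operator on the two factors in
$$
B^{\om\nu}_z(\z)=\left((1-\overline z\z)^nB^{\om\nu}_z(\z)\right)
\cdot(1-\overline z\z)^{-n}.
$$
The second factor forces $n$ to be large. The norm of the first one is then
estimated in \cite[Lemma~5]{PR2024} by a long induction on $n$. The kernel
estimates of \cite{PR2016} and the boundedness of the maximal Bergman projection
\cite{PR2021} are needed as well.

Two shorter routes have appeared since. Pennanen, R\"atty\"a, Wang and Wu
\cite{PRWW} derive the lemma just mentioned from a sharp pointwise bound for the
kernels. That bound is proved by using differences whose order depends on the
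weight, Fa\`a di Bruno's formula and an induction. Eskandari and Per\"al\"a
\cite{EP} treat measures as symbols and weights in $\DD$. They rely on the
factorization $A^1_\om=A^p_\om\cdot A^{p'}_\om$ of Korhonen and R\"atty\"a
\cite{KR} and on the descriptions of the duals of $A^1_\om$ and $A^p_\om$ from
\cite{PR2021}. Theorem~\ref{th:main}, including the wider range of $f$ and $n$,
can be deduced from \cite[Theorem~2]{EP} and a description of the Bloch space by
fractional derivatives due to Per\"al\"a, R\"atty\"a and Wang, see
\cite[Theorem~4]{EP}. The contribution of this note is therefore the proof and
not the statement. For a related approach through atomic decomposition in
Bergman--Orlicz spaces, see \cite{LZ}.

Our proof uses none of these results. Instead of factoring the kernel, we
decompose it as
$$
B^\sigma_z(\z)=\sum_{k=0}^\infty d_k\int_0^1
\frac{(t\overline z\z)^k}{(1-t\overline z\z)^2}\,dt,
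\qquad |d_k|\lesssim\frac1{(k+1)\sigma_{2k+1}}.
$$
Each function $\z^k(1-w\z)^{-2}$ splits explicitly into two factors whose norms
are controlled by the Poisson integral. The monomial $\z^k$, shared between the
factors, performs the localization near the boundary for which a high power of
$1-\overline z\z$ was needed before. This is why second differences suffice for
every weight. The choice $\sigma=\om\nu$ gives the necessity in
Theorem~\ref{th:main}, and the choice $\sigma=\om$ gives the sufficiency.

Several ingredients are borrowed. Controlling the $L^1$-norm of a trigonometric
series by the second differences of its coefficients is classical, see
\cite[Chapter~V]{Zygmund}. Differences of reciprocal moments appear in
\cite{PR2024}, and in \cite{PRWW} they are estimated, as they are here, by the
mean value theorem and differentiation of the moments. The passage from the
operator to a bilinear form and the replacement of $f$ by $V_{\om,\nu}(f)$
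follow \cite{PR2024}. Schur's test with powers of $\omg$ is taken from
\cite{PR2016,PR2021}.

Section~\ref{s2} contains the decomposition of the kernels, and
Theorem~\ref{th:main} is proved in Section~\ref{s3}.

As for notation, $p'=p/(p-1)$. The relation $a\lesssim b$ means that $a\le Cb$
with $C$ depending only on the fixed weights and exponents, and $a\asymp b$
stands for $a\lesssim b\lesssim a$.

\section{Decomposition of Bergman kernels}\label{s2}

Let $\om\in\DDD$, and write $W(s)=\omg(1-s)$ for $0<s\le1$. This function is
positive and non-decreasing, and there exist $0<\alpha\le\beta<\infty$ such that
\begin{equation}\label{eq:doubling}
\frac{W(s)}{W(t)}\lesssim\left(\frac st\right)^\alpha+\left(\frac st\right)^\beta,
\quad 0<s,t\le1.
\end{equation}
Indeed, for $s$ and $t$ below some $s_0>0$ this follows by iterating
$W(s)\le C_1W(s/2)$ if $t\le s$, and $W(t)\ge C_2W(t/K)$ if $s\le t$. The
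restriction can be dropped because $W\asymp1$ on $[s_0,1]$.

The first lemma is well known, see \cite{PR2016,PR2021}, and we include the
proof to keep the note self-contained.

\begin{lemma}\label{le:moments}
Let $\om\in\DDD$, $0\le\gamma<\infty$ and $\sigma(r)=(1-r)^\gamma\om(r)$. Then
$$
\sigma_x\asymp x^{-\gamma}W(1/x)
\qquad\text{and}\qquad
\sigma_{x/2}\lesssim\sigma_x,\qquad 1\le x<\infty.
$$
\end{lemma}

\begin{proof}
Let $j\in\N$. On the set of those $r\in[0,1)$ for which $j-1<x(1-r)\le j$ we
have $r^x(1-r)^\gamma\le e^{1-j}(j/x)^\gamma$. By \eqref{eq:doubling}, the
integral of $\om$ over this set is at most
$W(\min\{j/x,1\})\lesssim j^\beta W(1/x)$. Summing over $j$ gives
$\sigma_x\lesssim x^{-\gamma}W(1/x)$.

For the reverse inequality, use \eqref{eq:doubling} to fix $\delta\in(0,1)$ such
that $W(\delta s)\le W(s)/2$ for all $0<s\le1$, and take $s=1/(2x)$. On the
interval $[1-s,1-\delta s]$ we have $r^x\ge1-x(1-r)\ge1/2$, and so
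$$
\sigma_x\ge\frac{(\delta s)^\gamma}{2}\bigl(W(s)-W(\delta s)\bigr)
\ge\frac{(\delta s)^\gamma}{4}W(s)\gtrsim x^{-\gamma}W(1/x).
$$
The second assertion follows from the first and \eqref{eq:doubling} if $x\ge2$,
and from $\sigma_{x/2}/\sigma_x\le\sigma_0/\sigma_2$ if $1\le x\le2$.
\end{proof}

The next lemma is the key to both implications.

\begin{lemma}\label{le:decomposition}
Let $\sigma$ be a radial weight such that $\sigma_{x/2}\lesssim\sigma_x$ for
$x\ge1$. Then there exist real numbers $d_k$ such that
\begin{equation}\label{eq:dk}
|d_k|\lesssim\frac{1}{(k+1)\sigma_{2k+1}},\quad k\in\N\cup\{0\},
\end{equation}
and
\begin{equation}\label{eq:decomposition}
B^\sigma_z(\z)=\sum_{k=0}^\infty d_k\int_0^1
\frac{(t\overline z\z)^k}{(1-t\overline z\z)^2}\,dt,\quad z,\z\in\D.
\end{equation}
For each $z\in\D$ the integrands are bounded by $|z|^k(1-|z|)^{-2}$, and
$\sum_k|d_k||z|^k<\infty$.
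\end{lemma}

\begin{proof}
Set $b_k=(k+1)/(2\sigma_{2k+1})$ for $k\ge0$ and $b_{-1}=b_{-2}=0$, and let
$d_k=b_k-2b_{k-1}+b_{k-2}$. Then
$$
\sum_{k=0}^\infty b_ku^k=\frac1{(1-u)^2}\sum_{k=0}^\infty d_ku^k,\quad u\in\D,
$$
and both series converge absolutely. Put $u=t\overline z\z$ and integrate over
$0\le t\le1$. By \eqref{eq:kernel}, the result is \eqref{eq:decomposition}.

To prove \eqref{eq:dk}, denote by $\sigma'_x$ and $\sigma''_x$ the derivatives
of $x\mapsto\sigma_x$. Since $r^{x/2}(\log\frac1r)^j\le(2/x)^j$ for $j=1,2$,
differentiation under the integral sign yields
$$
|\sigma'_x|\le\frac{2\sigma_{x/2}}{x}\lesssim\frac{\sigma_x}{x},\qquad
|\sigma''_x|\le\frac{4\sigma_{x/2}}{x^2}\lesssim\frac{\sigma_x}{x^2},\qquad x\ge1.
$$
Hence the function $G(x)=(x+1)/\sigma_x$ satisfies
$$
|G''(x)|=\left|-\frac{2\sigma'_x}{\sigma_x^2}
+(x+1)\left(\frac{2(\sigma'_x)^2}{\sigma_x^3}-\frac{\sigma''_x}{\sigma_x^2}\right)\right|
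\lesssim\frac1{x\sigma_x},\quad x\ge1.
$$
Now $b_k=G(2k+1)/4$. For $k\ge2$, the mean value theorem for second differences
therefore gives $d_k=G''(\xi)$ for some $\xi\in(2k-3,2k+1)$. As
$\xi\ge(k+1)/3$ and $\sigma_\xi\ge\sigma_{2k+1}$, this proves \eqref{eq:dk} for
$k\ge2$. The cases $k=0,1$ only affect the constant.
\end{proof}

The decomposition will be combined with two elementary facts. The first is
\begin{equation}\label{eq:poisson}
\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{|1-we^{i\theta}|^2}
=\frac1{1-|w|^2}\le\frac1{1-|w|},\quad w\in\D.
\end{equation}
The second is that, for each $\gamma>0$,
\begin{equation}\label{eq:sum}
\sum_{k=0}^\infty(k+1)^{\gamma-1}\int_0^1\frac{(t\rho)^k}{1-t\rho}\,dt
\lesssim\int_0^1\frac{dt}{(1-t\rho)^{\gamma+1}}
\lesssim\frac1{(1-\rho)^\gamma},\quad 0\le\rho<1,
\end{equation}
because the $k$-th Taylor coefficient of $(1-u)^{-\gamma}$ is comparable to
$(k+1)^{\gamma-1}$.

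As a first application we recover the boundedness of the maximal Bergman
projection
$$
P^+_\om(g)(z)=\int_\D|g(\z)||B^\om_z(\z)|\om(\z)\,dA(\z),\quad z\in\D.
$$
This result is contained in \cite[Theorem~9]{PR2021}.

\begin{lemma}\label{le:maximal}
Let $1<p<\infty$ and $\om\in\DDD$. Then
$\|P^+_\om(g)\|_{L^p_\om}\lesssim\|g\|_{L^p_\om}$ for all $g\in L^p_\om$.
\end{lemma}

\begin{proof}
Let $z\in\D$, $0\le s<1$ and $\rho=|z|s$. By Lemma~\ref{le:moments} we may apply
Lemma~\ref{le:decomposition} with $\sigma=\om$, and \eqref{eq:doubling} shows
that
$$
|d_k|\lesssim\frac{1}{(k+1)W\left(\frac1{2k+1}\right)}
\lesssim\frac{(1-\rho)^\alpha(k+1)^{\alpha-1}+(1-\rho)^\beta(k+1)^{\beta-1}}{\omg(\rho)}.
$$
Therefore \eqref{eq:decomposition}, \eqref{eq:poisson} and \eqref{eq:sum} give
$$
\frac1{2\pi}\int_0^{2\pi}|B^\om_z(se^{i\theta})|\,d\theta
\le\sum_{k=0}^\infty|d_k|\int_0^1\frac{(t\rho)^k}{1-t\rho}\,dt
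\lesssim\frac1{\omg(\rho)}\le\frac1{\max\{\omg(s),\omg(z)\}}.
$$
For $0<\e<1$, the substitution $x=\omg(s)$ now yields
$$
\int_\D|B^\om_z(\z)|\frac{\om(\z)}{\omg(\z)^{\e}}\,dA(\z)
\lesssim\int_0^\infty\frac{dx}{x^\e\max\{x,\omg(z)\}}
=\frac{1}{\e(1-\e)\,\omg(z)^{\e}}.
$$
H\"older's inequality and the case $\e=1/p$ imply
$$
P^+_\om(g)(z)^p\lesssim\omg(z)^{-1/p'}
\int_\D|g(\z)|^p\,\omg(\z)^{1/p'}|B^\om_z(\z)|\om(\z)\,dA(\z).
$$
Integrate this against $\om(z)\,dA(z)$. Since $|B^\om_z(\z)|=|B^\om_\z(z)|$,
Tonelli's theorem and the case $\e=1/p'$ finish the proof.
\end{proof}

\section{Proof of the main result}\label{s3}

In this section $p$, $\om$, $f$, $n$ and $\nu$ are as in Theorem~\ref{th:main},
and
$$
\Lambda(F)=\int_\D F(\z)\overline{f(\z)}\om(\z)\,dA(\z),\quad F\in H^\infty.
$$
With this notation,
\begin{equation}\label{eq:Lambda}
h^\om_{\overline f}(g)(z)=\Lambda(gB^\om_z)
\qquad\text{and}\qquad
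\overline{V_{\om,\nu}(f)(z)}=\nu(z)\Lambda(B^{\om\nu}_z).
\end{equation}
The following form of the reproducing formula applies to both expressions.

\begin{lemma}\label{le:reproducing}
Let $\sigma$ be a radial weight and $g\in H^\infty$. If the function
$z\mapsto\Lambda(gB^\sigma_z)$ belongs to $L^1_\sigma$, then
$$
\Lambda(gF)=\int_\D F(z)\Lambda(gB^\sigma_z)\sigma(z)\,dA(z),\quad F\in H^\infty.
$$
\end{lemma}

\begin{proof}
The series
$\Lambda(gB^\sigma_z)=\sum_k\Lambda(g\z^k)\overline z^k/(2\sigma_{2k+1})$
converges uniformly on each circle $|z|=r<1$. The mean of
$z^k\Lambda(gB^\sigma_z)$ over this circle is thus
$\Lambda(g\z^k)r^{2k}/(2\sigma_{2k+1})$. Integration against $2r\sigma(r)\,dr$
proves the identity for monomials, and hence for polynomials. The Fej\'er means
of $F\in H^\infty$ are polynomials bounded by $\|F\|_{H^\infty}$ which tend to
$F$ pointwise in $\D$, so the general case follows by dominated convergence.
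\end{proof}

We first deal with the sufficiency.

\begin{proposition}\label{pr:sufficient}
If $V_{\om,\nu}(f)\in L^\infty$, then
$\|h^\om_{\overline f}\|_{A^p_\om\to\overline{A^p_\om}}
\lesssim\|V_{\om,\nu}(f)\|_{L^\infty}$.
\end{proposition}

\begin{proof}
By \eqref{eq:Lambda}, the function
$\Lambda(B^{\om\nu}_z)\om(z)\nu(z)=\overline{V_{\om,\nu}(f)(z)}\om(z)$ is
integrable over $\D$. Lemma~\ref{le:reproducing}, with $\sigma=\om\nu$ and
$g\equiv1$, therefore gives
$$
\Lambda(F)=\int_\D F\,\overline{V_{\om,\nu}(f)}\,\om\,dA,\quad F\in H^\infty.
$$
Taking $F=gB^\om_z$ with $g\in H^\infty$, we obtain
$|h^\om_{\overline f}(g)(z)|\le\|V_{\om,\nu}(f)\|_{L^\infty}P^+_\om(g)(z)$, and
Lemma~\ref{le:maximal} applies.
\end{proof}

The necessity, which is the hard part in \cite{PR2024}, now amounts to
estimating $\Lambda$ on each term of \eqref{eq:decomposition}.

\begin{proposition}\label{pr:necessary}
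If $h^\om_{\overline f}:A^p_\om\to\overline{A^p_\om}$ is bounded, then
$\|V_{\om,\nu}(f)\|_{L^\infty}
\lesssim\|h^\om_{\overline f}\|_{A^p_\om\to\overline{A^p_\om}}$.
\end{proposition}

\begin{proof}
Let $M$ denote the norm of the operator. For $g\in H^\infty$ we have
$h^\om_{\overline f}(g)\in L^p_\om\subset L^1_\om$. Hence \eqref{eq:Lambda},
Lemma~\ref{le:reproducing} with $\sigma=\om$, and H\"older's inequality give
\begin{equation}\label{eq:form}
|\Lambda(gF)|=\left|\int_\D F\,h^\om_{\overline f}(g)\,\om\,dA\right|
\le M\|g\|_{A^p_\om}\|F\|_{A^{p'}_\om},\quad g,F\in H^\infty.
\end{equation}
Given $w\in\D$ and $k\in\N\cup\{0\}$, let $j=\lfloor k/2\rfloor$ and choose
$$
g(\z)=\frac{\z^j}{(1-w\z)^{2/p}},\qquad F(\z)=\frac{\z^{k-j}}{(1-w\z)^{2/p'}}.
$$
Both $|g(\z)|^p$ and $|F(\z)|^{p'}$ are at most $|\z|^j|1-w\z|^{-2}$. By
\eqref{eq:poisson}, both $\|g\|^p_{A^p_\om}$ and $\|F\|^{p'}_{A^{p'}_\om}$ are
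then at most $2\om_{j+1}/(1-|w|)$. Further, $j+1\ge(2k+1)/4$, and so
$\om_{j+1}\lesssim\om_{2k+1}$ by Lemma~\ref{le:moments} and
\eqref{eq:doubling}. Thus \eqref{eq:form} yields
\begin{equation}\label{eq:atoms}
\left|\Lambda\left(\frac{\z^k}{(1-w\z)^2}\right)\right|
\lesssim M\frac{\om_{2k+1}}{1-|w|},\quad w\in\D,\quad k\in\N\cup\{0\}.
\end{equation}

By Lemma~\ref{le:moments}, the weight $\sigma=\om\nu$ satisfies the hypothesis
of Lemma~\ref{le:decomposition}, and its coefficients $d_k$ obey
$$
|d_k|\,\om_{2k+1}\lesssim\frac{\om_{2k+1}}{(k+1)\sigma_{2k+1}}\asymp(k+1)^{n-1}.
$$
Apply $\Lambda$ to \eqref{eq:decomposition} term by term. This is allowed by
Fubini's theorem, the last assertion of Lemma~\ref{le:decomposition} and the
hypothesis $f\in L^1_\om$. Then \eqref{eq:atoms} with $w=t\overline z$, followed
by \eqref{eq:sum}, gives
$$
|\Lambda(B^{\om\nu}_z)|
\lesssim M\sum_{k=0}^\infty(k+1)^{n-1}\int_0^1\frac{(t|z|)^k}{1-t|z|}\,dt
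\lesssim\frac{M}{(1-|z|)^n},\quad z\in\D.
$$
In view of \eqref{eq:Lambda}, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Propositions~\ref{pr:sufficient} and~\ref{pr:necessary} give the two
implications and the two halves of the norm equivalence.
\end{proof}

\end{document}
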